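\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,mathtools}

\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\pa}{\partial}
\newcommand*{\rd}{\mathrm d}
\newcommand*{\ri}{\mathrm i}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\sbf}{\boldsymbol s}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\eps}{\epsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newdefinition{example}{Example}
\newproof{proof}{Proof}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{The noncommutative KP hierarchy and the completeness of its direct linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

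\begin{abstract}
We prove a converse to the direct linearisation of the noncommutative
Kadomtsev--Petviashvili (KP) hierarchy. Blower and Malham showed that
Hilbert--Schmidt solutions of the linearised hierarchy generate, through the
Gelfand--Levitan--Marchenko (GLM) equation, solutions of the nonlinear hierarchy.
We start instead from the initial value. Given any bounded measurable matrix
function that decays exponentially in a wedge opening to the left, we construct
a GLM kernel whose solution satisfies the noncommutative KP equation and attains
that initial value. The data may be large and need not decay outside the wedge.
The solution is defined for all positive times as a meromorphic function of $x$.
We then show that every distributional solution with bounded gradient and the
same one-sided decay arises in this way. Such solutions are therefore unique,
smooth, and analytic in $x$, and they extend formally to the whole hierarchy.
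Local well-posedness for large data concentrated along finitely many lines
follows. The proofs rest on an operator bound for the extended Airy kernel and on
a quantity that is constant along weak solutions. They use no positivity and no
coercive conservation law.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The aim of this paper is to show that direct linearisation solves the initial
value problem for the noncommutative KP equation, and that it reaches every
solution in a large and explicit class.

All fields take values in $\C^{m\times m}$, with operator norm $|\cdot|$. We
write $t_1=x$, $t_2=y$, $t_3=t$ and $\pa=\pa_x$. In Sato's formulation the
hierarchy is
\begin{equation}\label{eq:Sato}
 \pa_{t_n}W=B_nW-W\pa^n,\qquad
 W=\id-\sum_{k\geqslant1}w_k\pa^{-k},\qquad B_n=(W\pa^nW^{-1})_+ .
\end{equation}
With $w=w_1$, the equations for $n=2,3$ give
\begin{equation}\label{eq:B23}
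 B_2=\pa^2+2w_x,\qquad B_3=\pa^3+3w_x\pa+\tfrac32(w_{xx}+w_y).
\end{equation}
For any smooth $w$, expanding the commutator shows that
\begin{equation}\label{eq:N}
 [\pa_y-B_2,B_3]=\cN(w)\coloneqq
 \tfrac12(w_{xxxx}+3w_{yy})+3(w_x^2)_x+3[w_y,w_x].
\end{equation}
The compatibility of the two flows is thus the noncommutative KP equation, of
KP-II type,
\begin{equation}\label{eq:KP}
 u_t=\cN(w),\qquad u\coloneqq2w_x .
\end{equation}

Direct linearisation involves two linear problems. The first is the system of
base equations
\begin{equation}\label{eq:base}
 \pa_{t_n}p=\pa_z^np-(-\pa_\zeta)^np
\end{equation}
for a kernel $p(z,\zeta)$. The second is the GLM equation
\begin{equation}\label{eq:GLM}
 p(z,\zeta)=g(z,\zeta;x)-\int_{x_0}^xg(z,z';x)\,p(z',\zeta)\,\rd z' .
\end{equation}
Blower and Malham~\cite{BM} take $x_0=-\infty$, which after a shift by $x$ gives
their equation with semi-additive data. They assume that $p$ is smooth,
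satisfies \eqref{eq:base}, and is Hilbert--Schmidt on the half-line together with
its derivatives. They prove that, where \eqref{eq:GLM} is uniquely solvable, the
fields $w_k=(-1)^k\pa_\zeta^{k-1}g(z,\zeta;x)|_{z=\zeta=x}$ satisfy
\eqref{eq:Sato}.

That theorem takes $p$ as given. It does not say how to choose $p$ for a
prescribed initial value, or which solutions can be reached. Its authors ask
whether the Hilbert--Schmidt hypothesis can be relaxed, and whether there is a
counterpart of the results of Grudsky and Rybkin~\cite{GR} for the Korteweg--de
Vries equation. We address these questions in the following setting.

\begin{definition}[Weights and data]
For $b>0$ and $\beta\geqslant0$ set
$\rho_{b,\beta}(x,y)\coloneqq\min\{1,e^{b(x+\beta|y|)}\}$. A \emph{weight} is a
positive continuous function $\rho$ with $\rho\leqslant C\rho_{b,\beta}$ for some
$C,b,\beta$. A \emph{datum} is a measurable function
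$u_0\colon\R^2\to\C^{m\times m}$ with $|u_0|\leqslant\rho$ for some weight.
\end{definition}

\begin{definition}[Admissible solutions]
A continuous function $w$ on $\R^2\times[0,T]$ is an \emph{admissible solution}
if $w\to0$ as $x\to-\infty$, its distributional derivatives satisfy
$|w_x|+|w_y|\leqslant C\rho_{b,\beta}$ for some $C,b,\beta$, and \eqref{eq:KP}
holds in distributions for $0<t<T$.
\end{definition}

Outside the wedge $x+\beta|y|<0$ these conditions ask only for boundedness. Our
results are the following.
\begin{enumerate}
\item[(1)] Every datum generates, through an explicit GLM kernel, a solution of
\eqref{eq:KP} that attains it. For all $t>0$ the solution is meromorphic in $x$,
and its poles are the zeros of a Fredholm determinant (Theorem~\ref{thm:Cauchy}).
\item[(2)] Every admissible solution is the GLM solution generated by its own
initial value (Theorem~\ref{thm:complete}). This is the main result.
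\item[(3)] Equation \eqref{eq:KP} is locally well-posed for large data
concentrated along finitely many lines, with an explicit lifespan
(Corollary~\ref{cor:LWP}).
\item[(4)] For data that vanish in a wedge, the kernel can be chosen to satisfy
the hypotheses of \cite{BM} for $n\leqslant3$. For data supported in a
half-strip, it extends to any finite number of flows. In general the solution
extends to all the flows as a formal series in $t_4,t_5,\ldots$
(Theorem~\ref{thm:hierarchy}).
\end{enumerate}
The solutions in (1) can have real poles, and the lifespan in (3) can be finite;
see Example~\ref{ex:blowup}.

The GLM approach to the KP equation goes back to Zakharov and Shabat~\cite{ZS}
and P\"oppe~\cite{Poppe}. Its noncommutative form is developed in
\cite{BM,BM-KP,BM-LS}. Mulase~\cite{Mulase} solved the initial value problem for
the hierarchy in formal power series. For the scalar KP-II equation there is an
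extensive analytic theory. It includes the $\bar\pa$ method of Ablowitz, Bar
Yaacov and Fokas~\cite{ABF} and Wickerhauser~\cite{Wickerhauser}, the
well-posedness results of Bourgain~\cite{Bourgain} and Hadac, Herr and
Koch~\cite{HHK}, the work of Molinet, Saut and Tzvetkov~\cite{MST} on
non-localised backgrounds, and the recent scattering theorem of Chen~\cite{Chen}.

The closest earlier work comes from random growth. The idea of conjugating a
scattering operator for the heat equation by the Airy group is due to Quastel and
Remenik, and to Matetski, Quastel and Remenik; see \cite{MQR,QR}. In \cite{QR} it
produces matrix KP solutions with singular initial values, whose well-posedness is
left open. Our Green's function is, up to sign and conjugation, the extended Airy
kernel of Pr\"ahofer and Spohn~\cite{PS}. Its relation to half-line determinants
is studied by Borodin, Corwin and Remenik~\cite{BCR}. Most recently, Quastel and
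Rodriguez~\cite{QRod} represented solutions of the \emph{scalar} KP-II equation by
an Airy path integral. For smooth compactly supported data they identify it with
a Fredholm determinant whose kernel has two Airy factors. For $m=1$ our kernel
\eqref{eq:Dyson} is of this type, and we claim no novelty for the scalar
representation. Their determinant is positive, which fails for matrix data. To our
knowledge (1)--(4) are new in the noncommutative setting, and we know of no earlier
form of (2) even for $m=1$.

The paper is organised as follows. Section~\ref{sec:Airy} introduces the Green's
function, and Section~\ref{sec:bound} proves the operator bound on which the rest
depends. We solve the initial value problem in Section~\ref{sec:Cauchy} and prove
completeness in Section~\ref{sec:complete}. Section~\ref{sec:hierarchy} treats
half-line scattering data and the higher flows. Section~\ref{sec:discussion} lists
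questions that remain open.

\section{The Airy Green's function}\label{sec:Airy}
For $t>0$ put $\eps\coloneqq(3t)^{1/3}$ and
\begin{equation}\label{eq:S}
 S(x,y,t)\coloneqq\frac1{2\pi\ri}\int_{\alpha+\ri\R}e^{kx+k^2y+k^3t}\,\rd k
 =\eps^{-1}\exp\Bigl(\frac{2y^3}{3\eps^6}-\frac{xy}{\eps^3}\Bigr)
 \Ai\Bigl(\frac{y^2}{\eps^4}-\frac x\eps\Bigr).
\end{equation}
Here $\alpha$ is any real number with $y+3\alpha t>0$. We have $S_y=S_{xx}$ and
$S_t=S_{xxx}$. On the contour $k=\alpha+\ri\omega$, the exponent has real part
$\alpha x+\alpha^2y+\alpha^3t-(y+3\alpha t)\omega^2$. Write
$a_\pm=\max\{\pm a,0\}$ and choose $\alpha=1+2y_-/(3t)$. This gives, locally
uniformly in $t>0$,
\begin{equation}\label{eq:Sbound}
 |\pa_x^jS(x,y,t)|\leqslant
 C_j\exp\bigl(x+C(1+x_+)(1+|y|)-c\,y_-^3\bigr),\qquad c>0 .
\end{equation}

We call $(x,y,t)$ the \emph{base point}. The data will be functions of a separate
variable $\sbf=(\xi,\eta)$. Set
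\[
 \psi(z;\sbf)\coloneqq S(z-\xi,y-\eta,t),\qquad
 \phi(z;\sbf)\coloneqq S(z-\xi,\eta-y,t),
\]
and $\psi_j\coloneqq\pa_z^j\psi$, $\phi_j\coloneqq(-\pa_z)^j\phi$. When $z$ is
omitted it equals $x$. For $n=1,2,3$,
\begin{equation}\label{eq:flows}
 \pa_{t_n}\psi_j=\psi_{j+n},\qquad \pa_{t_n}\phi_j=-\phi_{j+n}.
\end{equation}

\begin{definition}[Green's function]
Let $\Gamma_0(\sbf,\sbf')$ be the heat kernel of
$e^{(\eta-\eta')\pa_\xi^2}$ for $\eta>\eta'$, and zero otherwise. We set
\[
 \Gamma(\sbf,\sbf')\coloneqq\Gamma_0(\sbf,\sbf')
 -\int_{-\infty}^x\phi(z;\sbf)\,\psi(z;\sbf')\,\rd z .
\]
\end{definition}
The integral converges by \eqref{eq:Sbound}. It is a smooth solution of the heat
equation in $\sbf$ and of the adjoint heat equation in $\sbf'$. Hence $\Gamma$ is a
fundamental solution of $\pa_\eta-\pa_\xi^2$.

For a given base point we use the coordinates and phase
\[
 Y\coloneqq\frac{\eta-y}{\eps^2},\qquad X\coloneqq\frac{\xi-x}{\eps}+Y^2,\qquad
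 \theta\coloneqq XY-\tfrac13Y^3 ,
\]
in which $\rd\sbf=\eps^3\,\rd X\,\rd Y$. For $z=x+\eps\lambda$, formula
\eqref{eq:S} reads
\begin{equation}\label{eq:gauge}
 \phi(z)=\eps^{-1}e^{\theta-\lambda Y}\Ai(X-\lambda),\qquad
 \psi(z)=\eps^{-1}e^{-\theta+\lambda Y}\Ai(X-\lambda).
\end{equation}
Let $H\coloneqq-\pa_X^2+X$. This operator is essentially self-adjoint on
$C_c^\infty(\R)$. The Airy transform, with kernel $\Ai(X-\lambda)$, is unitary and
turns $H$ into multiplication by $\lambda$. Combining it with the Fourier transform
in $Y$, we define $(\pa_Y+H)^{-1}$ as multiplication by
$(\lambda+\ri\omega)^{-1}$.

\begin{lemma}[Spectral form]\label{lem:spectral}
Between compactly supported functions,
$e^{-\theta}\Gamma e^\theta=\eps^2(\pa_Y+H)^{-1}$. Moreover, for $\kappa>0$,
\begin{equation}\label{eq:Ai2}
 \int_\R e^{\kappa r}\Ai(r)^2\,\rd r=\frac{e^{\kappa^3/12}}{2\sqrt{\pi\kappa}} .
\end{equation}
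\end{lemma}
\begin{proof}
Let $\eta>\eta'$. There is a real $\alpha$ with $\eta-y+3\alpha t>0$ and
$y-\eta'-3\alpha t>0$. Use the contour $\operatorname{Re}k=\alpha$ for $\phi$ and
the contour $\operatorname{Re}k=-\alpha$ for $\psi$. Parseval's formula gives
\begin{equation}\label{eq:heat}
 \int_\R\phi(z;\sbf)\psi(z;\sbf')\,\rd z
 =\frac1{2\pi\ri}\int_{\alpha+\ri\R}e^{k(\xi'-\xi)+k^2(\eta-\eta')}\,\rd k
 =\Gamma_0(\sbf,\sbf').
\end{equation}
By \eqref{eq:gauge}, the kernel of $e^{-\theta}\Gamma e^\theta$ with respect to
$\rd X'\rd Y'$ is therefore
\[
 \eps^2\int_\R e^{-\lambda(Y-Y')}\bigl(1_{Y>Y'}-1_{\lambda<0}\bigr)
 \Ai(X-\lambda)\Ai(X'-\lambda)\,\rd\lambda .
\]
For $\lambda\neq0$, the function $e^{-\lambda Y}(1_{Y>0}-1_{\lambda<0})$ has Fourier
transform $(\lambda+\ri\omega)^{-1}$. This proves the first claim. For the second,
take $\eps=1$, $X=X'=0$ and $Y=-Y'=\kappa/2$ in \eqref{eq:heat}.
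\qed
\end{proof}

The solution operator of the linearised problem is convolution with
\[
 \nu_t(x,y)\coloneqq\eps^{-2}\Ai\bigl(y^2/\eps^4-x/\eps\bigr)^2\geqslant0;
\]
compare Redekopp~\cite{Redekopp}. We define the measure $\nu_0$ by
$(\nu_0*u)(x,y)\coloneqq\frac12\int_{-\infty}^xu(\xi,y)\,\rd\xi$.

\begin{lemma}[Linear flow]\label{lem:linear}
Let $\rho\leqslant C\rho_{b,\beta}$ be a weight.
\begin{enumerate}
\item[(i)] For $0<t\leqslant T$ we have
$\nu_t*\rho\leqslant C_Te^{b(x+\beta|y|)}$.
\item[(ii)] The constant $c_0\coloneqq\sup_{a\in\R}\int\Ai(Y^2-a)^2\,\rd Y$ is
finite. If $v=U(x-\beta_0y)$ with $U\geqslant0$ and $\beta_0\in\R$, then
$\nu_t*v\leqslant c_0\|U\|_{L^1}$.
\item[(iii)] As $t\to0$, $(\nu_t-\nu_0)*u\to0$ in distributions, uniformly over
$|u|\leqslant\rho$. For continuous $u$ the convergence is locally uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
From \eqref{eq:Ai2} and a Gaussian integral, followed by analytic continuation,
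\begin{equation}\label{eq:Laplace}
 \int e^{-\kappa x+\gamma y}\nu_t\,\rd x\,\rd y
 =\frac1{2\kappa}\exp\Bigl(\frac{t\kappa^3}4+\frac{3t\gamma^2}{4\kappa}\Bigr),
 \qquad \operatorname{Re}\kappa>0,\quad\gamma\in\C .
\end{equation}
Taking $\kappa=b$ and $\gamma=\pm b\beta$ gives (i).

The constant $c_0$ is finite because $\Ai(r)^2\leqslant C|r|^{-1/2}$ and $\Ai$
decays exponentially for $r>0$. Completing the square in $y$ gives
$\int\nu_t(x+\beta_0y,y)\,\rd y\leqslant c_0$, and (ii) follows.

By \eqref{eq:Laplace} and L\'evy's continuity theorem, the finite positive measures
$e^{-bx}\cosh(b\beta y)\,\nu_t$ converge weakly to $e^{-bx}\nu_0$. Weak convergence
is uniform on bounded, locally equicontinuous families of test functions. Hence
$(\nu_t-\nu_0)*v\to0$ locally uniformly, and uniformly over any locally
equicontinuous family with $|v|\leqslant C\rho_{b,\beta}$. For (iii), take $v=u$ when
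$u$ is continuous, and $v=\varphi*u$ with $\varphi\in C_c^\infty$ in general.
\qed
\end{proof}

\section{The operator bound}\label{sec:bound}
Fix a weight $\rho$ and put $\sigma\coloneqq\sqrt\rho$. We define
\[
 f_j(z)\coloneqq\sigma e^{-\theta}\phi_j(z),\quad
 \tilde f_j(z)\coloneqq\sigma e^{\theta}\psi_j(z),\quad
 A\coloneqq\sigma e^{-\theta}\Gamma e^\theta\sigma,\quad
 A'\coloneqq\sigma e^{-\theta}\pa_\xi\Gamma e^\theta\sigma .
\]
Unlabelled norms refer to $L^2(\R^2,\rd\sbf)$. All four objects are scalar, and they
act componentwise on vector-valued functions.

\begin{lemma}[Operator bound]\label{lem:bound}
\leavevmode
\begin{enumerate}
\item[(i)] The functions $f_j(z)$ and $\tilde f_j(z)$ are entire in $z$ with values
in $L^2$, and jointly continuous in $z$ and the base point. Also
$\|f_0\|^2=\|\tilde f_0\|^2=(\nu_t*\rho)(x,y)$.
\item[(ii)] The operator $A$ is compact and depends norm-continuously on the base
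point. For every $\ell>0$,
\begin{equation}\label{eq:key}
 \|A\|\leqslant\frac{3t\,\|\rho\|_\infty}{\ell}
 +\ell\sup_{|x'-x|\leqslant\ell}(\nu_t*\rho)(x',y).
\end{equation}
\item[(iii)] The operator $A'$ is bounded, locally uniformly in the base point. So is
$\sigma e^{\theta}\pa_\xi\Gamma^{\mathsf T}e^{-\theta}\sigma$, where
$\Gamma^{\mathsf T}$ is the transpose of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants are locally uniform in the base point. With $\kappa=b\eps$, the definition
of a weight gives
\begin{equation}\label{eq:rhoXY}
 \rho\leqslant C\min\{1,e^{\kappa(X-Y^2/2)}\}.
\end{equation}

\emph{Step 1.} For $\lambda$ in a compact subset of $\C$, the Airy asymptotics and
\eqref{eq:rhoXY} give
\[
 \rho\,\bigl|e^{\pm\lambda Y}\Ai(X-\lambda)\bigr|^2\leqslant
 C\exp\bigl(\kappa X-\tfrac12\kappa Y^2+C|Y|+CX_-^{1/2}-X_+^{3/2}\bigr).
\]
The right side is integrable. Part (i) follows from \eqref{eq:gauge} and Cauchy's
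formula.

\emph{Step 2.} We split the multiplier $(\lambda+\ri\omega)^{-1}$ along the circle
$|\lambda+\ri\omega|=\ell/\eps$. The exterior part contributes to $A$ an operator of
norm at most $\eps^2\|\rho\|_\infty\,\eps/\ell=3t\|\rho\|_\infty/\ell$. The interior
part contributes
\[
 \frac{\eps^2}{2\pi}\iint_{|\lambda+\ri\omega|<\ell/\eps}
 \frac{\Pi_{\lambda,\omega}}{\lambda+\ri\omega}\,\rd\lambda\,\rd\omega ,
\]
where $\Pi_{\lambda,\omega}$ is the positive rank-one operator on
$L^2(\rd X\rd Y)$ formed from $\sigma\Ai(X-\lambda)e^{\ri\omega Y}$. Its norm is
$\eps^{-1}(\nu_t*\rho)(x+\eps\lambda,y)$. The integral of
$|\lambda+\ri\omega|^{-1}$ over the disc is $2\pi\ell/\eps$. So the interior part is
of trace class, with norm at most the second term of \eqref{eq:key}. This proves
\eqref{eq:key}, and letting $\ell\to\infty$ shows that $A$ is compact.

Now repeat the estimate with one factor $\sigma$ replaced by
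$\sigma1_{|\sbf|>J}$. The interior part tends to zero as $J\to\infty$, locally
uniformly in the base point, by (i). The exterior part is small when $\ell$ is
large. Thus $A$ is a locally uniform norm limit of its compressions to discs. These
are norm-continuous by the definition of $\Gamma$, and (ii) follows.

\emph{Step 3.} We have $A'=\eps\,\sigma(\pa_X+Y)(\pa_Y+H)^{-1}\sigma$. Split the
multiplier along the unit circle. The interior part is bounded as in Step~2, since
$\sigma(\pa_X+Y)\Ai(X-\lambda)$ is bounded in $L^2$ for $|\lambda|\leqslant1$. The
exterior part of $(\pa_Y+H)^{-1}$ maps a unit vector to a function $F$ with
$\|F\|\leqslant1$ and $\|HF\|\leqslant1$. It remains to show that
\begin{equation}\label{eq:energy}
 \int\rho\,\bigl(|F_X|^2+Y^2|F|^2\bigr)\leqslant C\bigl(\|F\|^2+\|HF\|^2\bigr).
\end{equation}
Put $\mu(X)=(1+e^{-\kappa X})^{-1}$. By \eqref{eq:rhoXY}, $\rho\leqslant C\mu$ and
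$Y^2\rho\leqslant C(1+X_+)\mu$. For $F\in C_c^\infty(\R)$, integration by parts gives
\[
 \int\mu\,\bigl(|F_X|^2+X|F|^2\bigr)\,\rd X
 =\operatorname{Re}\int\mu\,\bar F\,HF\,\rd X+\tfrac12\int\mu''|F|^2\,\rd X .
\]
The functions $\mu$, $\mu''$ and $X_-\mu$ are bounded. Hence
$\int\mu(|F_X|^2+X_+|F|^2)\,\rd X$ is controlled by the squared graph norm of $H$.
This bound extends to the domain of $H$, and integrating it in $Y$ gives
\eqref{eq:energy}. Finally, the reflection $\eta\mapsto2y-\eta$ exchanges $\Gamma$
with $\Gamma^{\mathsf T}$ and $\theta$ with $-\theta$. This gives the last
assertion.
\qed
\end{proof}

\begin{corollary}[Two regimes of smallness]\label{cor:small}
\leavevmode
\begin{enumerate}
\item[(i)] For each $T$ there is an $L$ such that $\|A\|\leqslant\frac12$ whenever
$x+\beta|y|\leqslant-L$ and $0<t\leqslant T$.
\item[(ii)] For each $L$ there is a $C_L$ such that $\|A\|\leqslant C_L\sqrt t$
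whenever $x+\beta|y|\leqslant L$ and $0<t\leqslant1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:linear}(i) in \eqref{eq:key}, with $\ell=12T\|\rho\|_\infty$ for
(i) and $\ell=\sqrt t$ for (ii).
\qed
\end{proof}

\section{The initial value problem}\label{sec:Cauchy}
We begin with a bounded datum $u$ supported in a disc $D$, and let all operators
act on $L^2(D;\C^m)$. We write $\langle F,F'\rangle=\int FF'\,\rd\sbf$, without
conjugation. Where $\id-\Gamma u$ is invertible, set
\begin{equation}\label{eq:R}
 \cT\coloneqq u(\id-\Gamma u)^{-1},\qquad
 R_{ij}\coloneqq\langle\psi_i,\cT\phi_j\rangle\in\C^{m\times m}.
\end{equation}
The $R_{ij}$ are infinite-rank versions of the quasi-Grammians of Gilson and
Nimmo~\cite{GN}. The next lemma is standard; see also Dimakis and
M\"uller-Hoissen~\cite{DMH}.

\begin{lemma}[Riccati system]\label{lem:Riccati}
For $n=1,2,3$,
\begin{equation}\label{eq:Riccati}
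 \pa_{t_n}R_{ij}=R_{i+n,j}-R_{i,j+n}-\sum_{k=0}^{n-1}R_{ik}R_{n-1-k,j}.
\end{equation}
If a family $R_{ij}$ satisfies \eqref{eq:Riccati} for $n\leqslant N$, then
$w_k\coloneqq R_{0,k-1}$ satisfies \eqref{eq:Sato} for $n\leqslant N$.
\end{lemma}
\begin{proof}
By \eqref{eq:flows}, $\pa_{t_n}(\phi\otimes\psi)$ is the $z$-derivative of
$\sum_{k<n}\phi_k\otimes\psi_{n-1-k}$. Hence
$\pa_{t_n}\Gamma=-\sum_{k<n}\phi_k\otimes\psi_{n-1-k}$. Since
$\pa_{t_n}\cT=\cT(\pa_{t_n}\Gamma)\cT$, we obtain \eqref{eq:Riccati}.

Put $W_i=\pa^i-\sum_{j\geqslant0}R_{ij}\pa^{-j-1}$, so that $W_0=W$. Then
\eqref{eq:Riccati} says that
\[
 \pa_{t_n}W_i+W_i\pa^n=W_{i+n}-\sum_{k=0}^{n-1}R_{ik}W_{n-1-k}.
\]
For $n=1$ the left side is the composition $\pa\circ W_i$. By induction, each $W_i$
is a differential operator times $W$. The case $i=0$ then gives
$\pa_{t_n}W+W\pa^n=B_nW$ with $B_n$ differential. Multiplying by $W^{-1}$ shows that
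$B_n=(W\pa^nW^{-1})_+$.
\qed
\end{proof}

\begin{lemma}[GLM equation]\label{lem:GLM}
Let $x_0$ be real or $-\infty$. Let $\Gamma_{x_0}$ be the Green's function with $x$
replaced by $x_0$, so that $\Gamma_{-\infty}=\Gamma_0$. Suppose that
$\cT_0=u(\id-\Gamma_{x_0}u)^{-1}$ exists. Let $P$ be the operator on the interval
from $x_0$ to $x$ with kernel
$p(z,\zeta)=-\langle\psi(z),\cT_0\phi(\zeta)\rangle$. Then $\id-\Gamma u$ is
invertible if and only if $\id-P$ is. In that case the solution of \eqref{eq:GLM} is
$g(z,\zeta;x)=-\langle\psi(z),\cT\phi(\zeta)\rangle$.
\end{lemma}
\begin{proof}
Let $K=\int_{x_0}^x\phi(z)\otimes\psi(z)\,\rd z$. Then
$\id-\Gamma u=(\id+K\cT_0)(\id-\Gamma_{x_0}u)$. The operators $K\cT_0$ and $-P$ are
products of the same two factors in opposite orders, which gives the first claim.
The factorisation also gives $\cT=\cT_0-\cT K\cT_0$. Pairing this identity with
$\psi(z)$ and $\phi(\zeta)$ yields \eqref{eq:GLM}.
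\qed
\end{proof}

Now let $u_0$ be any datum, with $|u_0|\leqslant\rho$, and put $q\coloneqq u_0/\rho$.
The set $\mathcal O$ of base points with $\|A\|<1$ is open.

\begin{definition}[Scattering kernel]\label{def:kernel}
For $(x_0,y,t)\in\mathcal O$ we set
\begin{equation}\label{eq:p}
 p(z,\zeta)\coloneqq-\bigl\langle\tilde f_0(z),\,q(\id-Aq)^{-1}f_0(\zeta)\bigr\rangle ,
\end{equation}
where $A$ and $\theta$ are taken at the base point $(x_0,y,t)$.
\end{definition}
This kernel is entire in $(z,\zeta)$. For compactly supported data it is the kernel
of Lemma~\ref{lem:GLM}, because the factors $\sigma e^{\pm\theta}$ cancel and are
invertible on $D$.

\begin{theorem}[Initial value problem]\label{thm:Cauchy}
Let $u_0$ be a datum. Let $g$ solve \eqref{eq:GLM} with the kernel \eqref{eq:p}, and
set $w\coloneqq-g(x,x;x)$.
\begin{enumerate}
\item[(i)] The function $w$ is defined for all $y\in\R$ and $t>0$, is meromorphic in
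$x\in\C$, and does not depend on $x_0$ or $\rho$. There is a continuous scalar
function $\tau$ such that $\tau$ and $\tau w$ are entire in $x$,
$\tau_x=\tau\tr w$, and $\tau\to1$ as $x\to-\infty$. Up to a nonzero factor
independent of $x$, $\tau$ is the Fredholm determinant of \eqref{eq:GLM}.
\item[(ii)] At real points where $\tau\neq0$, the fields
$w_k=(-1)^k\pa_\zeta^{k-1}g|_{z=\zeta=x}$ are smooth and satisfy \eqref{eq:Sato} for
$n\leqslant3$. In particular $w$ solves \eqref{eq:KP}.
\item[(iii)] On $\mathcal O$ we have $\tau\neq0$ and
\begin{equation}\label{eq:F}
 w=\cF_t[u_0]\coloneqq\bigl\langle\tilde f_0,\,q(\id-Aq)^{-1}f_0\bigr\rangle .
\end{equation}
\item[(iv)] For each $L$ there are $t_L>0$ and $C$, depending only on $L$ and $\rho$,
such that $\tau\neq0$ and
\begin{equation}\label{eq:sqrt}
 |w-\nu_t*u_0|\leqslant C\sqrt t
 \qquad\text{for }x+\beta|y|\leqslant L,\quad 0<t\leqslant t_L .
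\end{equation}
As $t\to0$, $w\to\frac12\int_{-\infty}^xu_0(\xi,y)\,\rd\xi$ in distributions, and
locally uniformly if $u_0$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1.} By Corollary~\ref{cor:small}(i), one $x_0$ serves for all $(y,t)$ in
a given compact set. Parametrise the segment from $x_0$ to $x\in\C$ by $[0,1]$.
Fredholm's series show that $\tau_0\coloneqq\det(\id-P)$ and $\tau_0g$ are entire in
$x,z,\zeta$, and that they depend continuously on $p$ under locally uniform
convergence. We have $\tau_0(x_0)=1$ and the classical identity
$\pa_x\tau_0=-\tau_0\tr g(x,x;x)$.

\emph{Step 2.} Truncate the datum by setting $u^J=u_01_{|\sbf|<J}$ and
$q^J=u^J/\rho$. The multiplication operators $q^J$ and their adjoints converge
strongly, and $A$ is compact and norm-continuous. Hence $Aq^J\to Aq$ in norm,
locally uniformly on $\mathcal O$. It follows that $p^J\to p$ locally uniformly in
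$(z,\zeta,y,t)$, and so $\tau_0^J\to\tau_0$ and $\tau_0^Jg^J\to\tau_0g$. Define
\[
 R_{ij}\coloneqq-\pa_z^i(-\pa_\zeta)^jg\big|_{z=\zeta=x}.
\]
By Lemma~\ref{lem:GLM}, the functions \eqref{eq:R} for $u^J$ converge to these,
locally uniformly on the real set $\{\tau_0\neq0\}$. The integrated form of
\eqref{eq:Riccati} passes to the limit. Since the system is polynomial, the $R_{ij}$
are smooth and all derivatives converge. Lemma~\ref{lem:Riccati} now gives (ii).

\emph{Step 3.} The approximations \eqref{eq:R} involve neither $x_0$ nor $\rho$.
Hence the meromorphic function $w$ is independent of both. Because
$\pa_x\tau_0=\tau_0\tr w$ and $\tau_0w$ is entire, the zeros of $\tau_0$ are exactly
the poles of $w$. Any point of $\mathcal O$ can be used as $x_0$, and there $g=p$.
This proves (iii). Where $\|A\|\leqslant\frac12$, Lemma~\ref{lem:bound}(i) and the
Neumann series give
\begin{equation}\label{eq:wbounds}
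 |w|\leqslant2\,\nu_t*\rho,\qquad |w-\nu_t*u_0|\leqslant2\|A\|\,\nu_t*\rho .
\end{equation}
So $w=O(e^{bx})$ as $x\to-\infty$. For sufficiently negative $x_0$ we may set
$\tau=\tau_0\exp\int_{-\infty}^{x_0}\tr w\,\rd x$, which completes (i). Part (iv)
follows from \eqref{eq:wbounds}, Corollary~\ref{cor:small}(ii) and
Lemma~\ref{lem:linear}.
\qed
\end{proof}

\section{Completeness}\label{sec:complete}
Let $w$ be a solution and $u=2w_x$. We shall show that $\cF_{t-r}[u(r)]$ does not
depend on the intermediate time $r$. At $r=0$ this quantity is the GLM solution, and
as $r\to t$ it tends to $w(t)$.

In the next two lemmas we fix $(x,y)$, a weight $\rho$, and a compact interval
$I\subset(0,\infty)$ such that $\|A\|\leqslant\frac12$ for $t\in I$. For
$u\in C_c^\infty$ with $|u|\leqslant\rho$, let $\Phi$ and $\Psi$ be the matrix
functions on $\R^2$ determined by
\[
 \Phi=\phi+\Gamma(u\Phi),\qquad \Psi=\psi+\Gamma^{\mathsf T}(\Psi u).
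\]
With $\cL\coloneqq\pa_\eta-\pa_\xi^2-u$, they satisfy $\cL\Phi=0$ and
$-\Psi_\eta-\Psi_{\xi\xi}=\Psi u$. Both are smooth by interior parabolic regularity.
Differentiating $\cT$ with respect to $u$ shows that the derivative of $\cF_t$ in a
direction $v\in C_c^\infty$ is
\begin{equation}\label{eq:DF}
 \cF_t'[u](v)=\langle\Psi,v\Phi\rangle .
\end{equation}

\begin{lemma}[Lax identity]\label{lem:Lax}
Let $w\in C_c^\infty(\R^2)$ and $u=2w_\xi$, with $|u|\leqslant\rho$. Then
$\pa_t\cF_t[u]=\cF_t'[u](\cN(w))$ for $t\in I$.
\end{lemma}
\begin{proof}
Here $\pa=\pa_\xi$. We have $\phi_t=-\pa^3\phi$ and $\psi_t=-\pa^3\psi$. Since
$\Gamma_0$ is independent of $t$ and commutes with $\pa$, we also have
$\Gamma_t=-[\pa^3,\Gamma]$. Therefore
\begin{align*}
 \pa_t\cF_t[u]&=\langle\psi_t,u\Phi\rangle+\langle\Psi u,\phi_t\rangle
 +\langle\Psi u,\Gamma_tu\Phi\rangle\\
 &=\bigl\langle\psi+\Gamma^{\mathsf T}(\Psi u),\pa^3(u\Phi)\bigr\rangle
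 -\bigl\langle\Psi u,\pa^3(\phi+\Gamma u\Phi)\bigr\rangle
 =\langle\Psi,[\pa^3,u]\Phi\rangle .
\end{align*}
Write $B_3=\pa^3+M$. By \eqref{eq:B23}, $M$ has compactly supported coefficients.
By \eqref{eq:N},
\[
 \cN(w)=[\cL,B_3]=[\pa^3,u]+[\cL,M].
\]
Now $\langle\Psi,[\cL,M]\Phi\rangle=\langle\Psi,\cL(M\Phi)\rangle=0$, because
$\cL\Phi=0$, the function $M\Phi$ has compact support, and $\Psi$ solves the adjoint
equation. The result follows from \eqref{eq:DF}.
\qed
\end{proof}

\begin{lemma}[Weak continuity]\label{lem:weak}
\leavevmode
\begin{enumerate}
\item[(i)] If $t_k\to t$ in $I$, $|u_k|\leqslant\rho$ and $u_k\to u$ in
distributions, then $\cF_{t_k}[u_k]\to\cF_t[u]$.
\item[(ii)] There are a constant $C$ and a compact set $\mathcal K\subset L^2$ with
the following property. Put
$[E]\coloneqq\sup_{F\in\mathcal K}\|\rho^{-1}|E|F\|$. Then for $t\in I$ and
$u,E,E'\in C_c^\infty$ with $|u|\leqslant\rho$,
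\[
 |\cF_t'[u](\pa_\xi E+E')|\leqslant C\bigl([E]+[E']\bigr).
\]
Moreover $[E_k]\to0$ whenever the $|E_k|/\rho$ are uniformly bounded and
$E_k\to0$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $q_k=u_k/\rho$ converges weak-$*$ in $L^\infty$. So $F_k\to F$ in $L^2$
implies $q_kF_k\rightharpoonup qF$ weakly, and then $A(t_k)q_kF_k\to A(t)qF$ in
norm, by Lemma~\ref{lem:bound}(ii). Each term of the Neumann series \eqref{eq:F}
therefore converges, and the series has a uniform geometric majorant.

For (ii), put $F=\sigma e^{-\theta}\Phi$. Then $F=f_0+AqF$ and $F$ is bounded in
$L^2$ uniformly in $u$ and $t$. Since $A$ is compact and norm-continuous on $I$, the
function $|F|$ lies in a fixed compact set $\mathcal K$. Also
$\sigma e^{-\theta}\Phi_\xi=f_1+A'qF$ is bounded in $L^2$, by
Lemma~\ref{lem:bound}(iii). After enlarging $\mathcal K$, the same statements hold
for $\sigma e^\theta\Psi$ and $\sigma e^\theta\Psi_\xi$. Now apply the
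Cauchy--Schwarz inequality to
\[
 \cF_t'[u](\pa_\xi E+E')=-\langle\Psi_\xi,E\Phi\rangle-\langle\Psi,E\Phi_\xi\rangle
 +\langle\Psi,E'\Phi\rangle ,
\]
attaching $E$ or $E'$ to an undifferentiated factor in each term. The last assertion
holds because bounded strong convergence is uniform on compact sets.
\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $w$ be an admissible solution on $\R^2\times[0,T]$, and put
$u_0=2w_x(\cdot,0)$. Then the function $\tau$ associated with $u_0$ has no zeros on
$\R^2\times(0,T]$, and $w$ coincides there with the GLM solution of
Theorem~\ref{thm:Cauchy}. In particular, $w$ is determined by $u_0$, is smooth for
$t>0$, and extends meromorphically to all $x\in\C$.
\end{theorem}
\begin{proof}
We write $w=w(\sbf,r)$ and $u=2w_\xi$. By continuity of $w$, the gradient bound holds
at every time $r$. Integration in $\xi$ gives $w(r)=\nu_0*u(r)$ and
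$|w|\leqslant C(1+|\sbf|)\rho_{b,\beta}$.

\emph{Step 1: regularisation.} Let a superscript $\delta\leqslant1$ denote standard
mollification in $(\sbf,r)$, at times in the interior of $[0,T]$. Equation
\eqref{eq:KP} gives
\[
 2\pa_r\pa_\xi w^\delta=\cN(w^\delta)+\pa_\xi E_1+E_2,
\]
where
\[
 E_1=3\bigl((w_\xi^2)^\delta-(w_\xi^\delta)^2\bigr),\qquad
 E_2=3\bigl([w_\eta,w_\xi]^\delta-[w_\eta^\delta,w_\xi^\delta]\bigr).
\]
Unit translations change $\rho_{b,\beta}$ by a bounded factor. Hence
$|E_1|+|E_2|\leqslant C\rho_{b,\beta}$ uniformly in $\delta$. Also $E_1,E_2\to0$
almost everywhere as $\delta\to0$.

Let $\chi\in C_c^\infty$ satisfy $0\leqslant\chi\leqslant1$ and equal one on the unit
disc. For $J\geqslant1$ put $\chi_J=\chi(\sbf/J)$, $w^{\delta,J}=\chi_Jw^\delta$ and
$u^{\delta,J}=2\pa_\xi w^{\delta,J}$. Each derivative of $\chi_J$ supplies a factor
$J^{-1}$, which compensates for the linear growth of $w$. So there is a weight
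$\rho=C_1\rho_{b,\beta}$, independent of $\delta$ and $J$, that dominates $u$ and
every $u^{\delta,J}$. For the same reason,
\begin{equation}\label{eq:residual}
 \pa_ru^{\delta,J}-\cN(w^{\delta,J})=\pa_\xi(\chi_JE_1)+\chi_JE_2+E_3,
\end{equation}
where $E_3$ is smooth and compactly supported in $\sbf$, vanishes for $|\sbf|<J$, and
satisfies $|E_3|\leqslant C_\delta\rho$ uniformly in $J$.

\emph{Step 2: invariance.} Let $0\leqslant r_0<t\leqslant T$. Let $\Omega$ be an open
set of points $(x,y)$ at which $\|A\|\leqslant\frac12$ for all times in
$(0,t-r_0]$. Fix $(x,y)\in\Omega$ and $r_0<r_1<r_2<t$. By Lemma~\ref{lem:Lax},
\[
 \frac{\rd}{\rd r}\cF_{t-r}[u^{\delta,J}(r)]
 =\cF'_{t-r}[u^{\delta,J}]\bigl(\pa_ru^{\delta,J}-\cN(w^{\delta,J})\bigr).
\]
Lemma~\ref{lem:weak}(ii) and \eqref{eq:residual} then give
\[
 \bigl|\cF_{t-r_2}[u^{\delta,J}(r_2)]-\cF_{t-r_1}[u^{\delta,J}(r_1)]\bigr|
 \leqslant C\int_{r_1}^{r_2}\bigl([E_1]+[E_2]+[E_3]\bigr)\,\rd r .
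\]
Let $J\to\infty$ and then $\delta\to0$. The right side tends to zero by dominated
convergence. Since $w$ is continuous, $u^{\delta,J}(r_i)\to u(r_i)$ in distributions,
and Lemma~\ref{lem:weak}(i) applies to the left side. Thus $\cF_{t-r}[u(r)]$ is
constant on $(r_0,t)$. By the same lemma, the constant is $\cF_{t-r_0}[u(r_0)]$.

\emph{Step 3: the limit $r\to t$.} By \eqref{eq:sqrt},
$\cF_{t-r}[u(r)]=\nu_{t-r}*u(r)+O(\sqrt{t-r})$ locally uniformly in $(x,y)$. By
Lemma~\ref{lem:linear}(iii), $\nu_{t-r}*u(r)-w(r)\to0$ in distributions. Also
$w(r)\to w(t)$ locally uniformly. Hence
\begin{equation}\label{eq:local}
 w(\cdot,t)=\cF_{t-r_0}[u(r_0)]\qquad\text{on }\Omega .
\end{equation}
This holds first in distributions, and then pointwise, as both sides are continuous.

\emph{Step 4: continuation.} Fix $t\in(0,T]$. By Corollary~\ref{cor:small}(ii), any
bounded open set can serve as $\Omega$ once $r_0$ is close enough to $t$. So
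\eqref{eq:local} and Theorem~\ref{thm:Cauchy} show that $w(\cdot,y,t)$ is real
analytic on $\R$ for each $y$. By Corollary~\ref{cor:small}(i), we may also take
$r_0=0$ and $\Omega=\{x+\beta|y|<-L\}$. Thus $w(\cdot,y,t)$ agrees on a half-line with
the meromorphic GLM solution generated by $u_0$. The two functions therefore agree on
$\R$. In particular the GLM solution has no real poles, and so $\tau\neq0$.
\qed
\end{proof}

\begin{corollary}[Large data well-posedness]\label{cor:LWP}
Let $\rho=\sum_jU_j(x-\beta_jy)$ be a finite sum, in which each $U_j$ is positive and
integrable, $\log U_j$ is Lipschitz, and $U_j(x)\leqslant Ce^{bx}$. Suppose that
$|u_0|\leqslant\rho$ and $|\nabla u_0|\leqslant C\rho$. Then there is exactly one
admissible solution with initial value $u_0$ on $[0,T]$, where
\[
 T=\Bigl(48\,c_0\,\|\rho\|_\infty\sum_j\|U_j\|_{L^1}\Bigr)^{-1}.
\]
For two such data, the solutions satisfy
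$|w-\hat w|\leqslant4\,\|(u_0-\hat u_0)/\rho\|_\infty\,\nu_t*\rho$.
\end{corollary}
\begin{proof}
Put $\beta=\max_j|\beta_j|$ and $M_0=c_0\sum_j\|U_j\|_{L^1}$. Then $\rho$ is a weight,
and Lemma~\ref{lem:linear} gives $\nu_t*\rho\leqslant M_0$ and
$\nu_t*\rho\leqslant C\rho_{b,\beta}$ for $t\leqslant T$. Taking $\ell=1/(4M_0)$ in
\eqref{eq:key} gives $\|A\|\leqslant\frac12$ on $\R^2\times(0,T]$. So \eqref{eq:F}
defines a smooth solution there, and it is continuous up to $t=0$. The estimate for
$w-\hat w$ follows from
\[
 q(\id-Aq)^{-1}-\hat q(\id-A\hat q)^{-1}
 =(\id-qA)^{-1}(q-\hat q)(\id-A\hat q)^{-1}.
\]
The construction commutes with translations, and
$|u_0(\cdot+\boldsymbol h)-u_0|\leqslant C|\boldsymbol h|\rho$ for small
$\boldsymbol h$. The same identity therefore gives
$|w_x|+|w_y|\leqslant C\,\nu_t*\rho$. Together with \eqref{eq:wbounds}, this shows that
$w$ is admissible. Uniqueness is Theorem~\ref{thm:complete}.
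\qed
\end{proof}

The lifespan does not depend on $m$. The hypotheses hold for any datum that, with its
gradient, decays exponentially away from finitely many lines not parallel to the
$x$-axis. They allow localised perturbations of any size of a matrix line soliton.

\begin{example}[Blow-up]\label{ex:blowup}
Let $\operatorname{Re}\kappa>0$ and $\kappa^2\notin\R$. The function
\[
 w=\kappa+\kappa\tanh(\kappa x+\kappa^3t+d)
\]
solves \eqref{eq:KP}. The map $(x,t)\mapsto\kappa x+\kappa^3t$ is a real-linear
bijection onto $\C$. So real poles occur at the times of an arithmetic progression,
and we can choose $d$ so that $t=0$ is not among them. The solution is admissible
before the first positive such time. By Theorem~\ref{thm:complete}, no admissible
solution with the same initial value reaches that time. Since $\C$ embeds in
$\R^{2\times2}$, this happens for real matrix data. Replacing $\kappa$ by
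$\lambda\kappa$ multiplies the blow-up time by $\lambda^{-3}$ and
$\|U\|_\infty\|U\|_{L^1}$ by $\lambda^3$. The exponent $-1$ in
Corollary~\ref{cor:LWP} is therefore optimal.
\end{example}

\section{Half-line scattering data and higher flows}\label{sec:hierarchy}
For a general datum we have used a finite endpoint $x_0$, and no Hilbert--Schmidt
condition on the half-line was needed. We now recover the setting of \cite{BM}. Write
$u_0(\eta)$ for multiplication by $u_0(\cdot,\eta)$ on $L^2(\R,\rd\xi)$, and let the
pairing below refer to $\xi$ alone. Consider the series
\begin{equation}\label{eq:Dyson}
 p(z,\zeta)\coloneqq-\sum_{k\geqslant1}\int_{\eta_1>\cdots>\eta_k}
 \bigl\langle\psi(z;\cdot,\eta_1),\,u_0(\eta_1)e^{(\eta_1-\eta_2)\pa_\xi^2}u_0(\eta_2)
 \cdots u_0(\eta_k)\,\phi(\zeta;\cdot,\eta_k)\bigr\rangle\,
 \rd\eta_1\cdots\rd\eta_k .
\end{equation}
For compactly supported data this is the kernel of Lemma~\ref{lem:GLM} with
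$x_0=-\infty$, obtained by expanding the Volterra operator
$(\id-\Gamma_0u_0)^{-1}$.

\begin{theorem}[Scattering data and the hierarchy]\label{thm:hierarchy}
Let $u_0$ be a datum, and let $w$ and $\tau$ be as in Theorem~\ref{thm:Cauchy}.
\begin{enumerate}
\item[(i)] Suppose that $u_0$ vanishes for $x+\beta|y|<-L$. Then for $t>0$ the series
\eqref{eq:Dyson} converges and satisfies \eqref{eq:base} for $n=2,3$. Its sum, with
all derivatives, is $O(e^{z+\zeta})$ on each quadrant $z,\zeta\leqslant Z$. The
solution of \eqref{eq:GLM} with $x_0=-\infty$ gives $w=-g(x,x;x)$, and
$\tau=\det(\id-P)$.
\item[(ii)] Suppose that $u_0$ is supported in $\{x\geqslant-L,\ |y|\leqslant L\}$.
For each odd $N\geqslant3$ there is a kernel $p_N$ with the same bounds, defined for
$t_N>0$ and all real $t_2,\ldots,t_{N-1}$, that satisfies \eqref{eq:base} for
$2\leqslant n\leqslant N$. Its GLM solution satisfies \eqref{eq:Sato} for
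$n\leqslant N$ wherever its determinant is nonzero. We have $p_3=p$. For $N\geqslant5$,
$t_{N-1}=0$ and $t_{N-2}>0$, the kernel $p_N$ tends to $p_{N-2}$ as $t_N\to0$. The
GLM solutions converge wherever the limiting determinant is nonzero.
\item[(iii)] For every datum, $W$ extends on $\{\tau\neq0\}$ to a formal power series
in $t_4,t_5,\ldots$ that satisfies \eqref{eq:Sato} for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1.} On the support of $u_0$ we have $z-\xi\leqslant Z+L+\beta|\eta|$. By
\eqref{eq:Sbound}, the $L^2(\rd\xi)$ norms over $\xi\geqslant-L-\beta|\eta|$ satisfy,
locally uniformly in $(y,t)$,
\[
 \|\psi_j(z;\cdot,\eta)\|\leqslant Ce^{z+C\eta^2-c\eta_+^3},\qquad
 \|\phi_j(\zeta;\cdot,\eta)\|\leqslant Ce^{\zeta+C\eta^2-c\eta_-^3}.
\]
The heat semigroup is a contraction. For $k\geqslant2$, integration over the
intermediate variables gives a factor $(\eta_1-\eta_k)^{k-2}/(k-2)!$. If
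$\eta\geqslant\eta'$, then $\max\{|\eta|,|\eta'|\}=\max\{\eta_+,\eta'_-\}$. So the
terms with $k\geqslant2$ are together bounded by
\[
 Ce^{z+\zeta}\iint_{\eta>\eta'}
 \exp\bigl(\|u_0\|_\infty(\eta-\eta')+C\eta^2+C\eta'^2
 -c\max\{|\eta|,|\eta'|\}^3\bigr)\,\rd\eta\,\rd\eta'<\infty .
\]
The term $k=1$ is bounded in the same way. Derivatives act only on $\psi$ and $\phi$,
so they obey the same bounds, and \eqref{eq:flows} gives \eqref{eq:base}.

For the truncations $u^J$, dominated convergence gives $p^J\to p$ with all
derivatives, under a common majorant $Ce^{z+\zeta}$. Fredholm's series therefore
converge. Lemma~\ref{lem:GLM} and Step~2 in the proof of Theorem~\ref{thm:Cauchy}
identify the limiting solution with $w$. Both $\det(\id-P)$ and $\tau$ have
logarithmic $x$-derivative $\tr w$ and tend to one at $-\infty$, so they are equal.
This proves (i).

\emph{Step 2.} Let $\gamma_N$ be the upward oriented contour formed by the rays
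$1+re^{\pm\ri\pi/N}$, $r\geqslant0$. Set
\[
 S_N(x,t_2,\ldots,t_N)\coloneqq\frac1{2\pi\ri}\int_{\gamma_N}
 \exp\Bigl(kx+\sum_{n=2}^Nt_nk^n\Bigr)\,\rd k .
\]
Then $S_3=S$. Since $\operatorname{Re}k\geqslant1$ on $\gamma_N$, the function $S_N$
and its derivatives are $O(e^x)$ on left half-lines, locally uniformly in the times.
Define
\[
 \psi=S_N(z-\xi,t_2-\eta,t_3,t_4,\ldots,t_N),\qquad
 \phi=S_N(z-\xi,\eta-t_2,t_3,-t_4,\ldots,t_N),
\]
where all even times are negated in $\phi$. These satisfy \eqref{eq:flows} for
$n\leqslant N$. Define $p_N$ by \eqref{eq:Dyson}. As $\eta$ now stays bounded, the
estimates of Step~1 are immediate. The proofs of Lemmas~\ref{lem:Riccati}
and~\ref{lem:GLM} use only \eqref{eq:flows} and exponential decay in $z$. They
therefore apply to the truncated data for $n\leqslant N$, and the limit is taken as in
Step~1.

For $N\geqslant5$, the function $\operatorname{Re}k^N$ is bounded above on $\gamma_N$,
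and $\operatorname{Re}k^{N-2}\leqslant-c|k|^{N-2}$ there for large $|k|$. If
$t_{N-1}=0$ and $t_{N-2}>0$, we may thus let $t_N\to0$ by dominated convergence,
retaining the uniform bound $Ce^x$. The angles $\pi/N$ and $\pi/(N-2)$ lie in the same
sector of decay of $\exp(k^{N-2})$. So $\gamma_N$ can then be deformed to
$\gamma_{N-2}$. This proves (ii).

\emph{Step 3.} For the truncated data, replace $\psi$ and $\phi$ by the formal series
\[
 \exp\Bigl(\sum_{n\geqslant4}t_n\pa_z^n\Bigr)\psi,\qquad
 \exp\Bigl(-\sum_{n\geqslant4}t_n(-\pa_z)^n\Bigr)\phi .
\]
Then \eqref{eq:flows}, and hence \eqref{eq:Riccati}, holds for all $n$. By
\eqref{eq:Riccati}, each Taylor coefficient of $R_{ij}$ in $t_4,t_5,\ldots$ is a
universal polynomial in the constant terms. These converge with all derivatives as
$J\to\infty$ on $\{\tau\neq0\}$. The limit satisfies \eqref{eq:Riccati} for all $n$,
and Lemma~\ref{lem:Riccati} gives (iii).
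\qed
\end{proof}

\begin{remark}
By Theorems~\ref{thm:complete} and~\ref{thm:hierarchy}, every admissible solution of
the single equation \eqref{eq:KP} is, for $t>0$, the first coefficient of a formal
solution of the whole hierarchy. It is also a locally uniform limit, with all
derivatives, of solutions with Hilbert--Schmidt semi-additive scattering data. These
are the solutions generated by the truncations $u^J$.
\end{remark}

\section{Discussion}\label{sec:discussion}
The following questions are not settled here.

(1) \emph{Slower decay:} The bound \eqref{eq:key} involves only $\|\rho\|_\infty$ and
$\nu_t*\rho$. We used exponential decay mainly to continue the solution analytically
in $x$. It is natural to ask whether completeness holds under integrable decay on the
left.

(2) \emph{The half-line kernel:} We constructed a Hilbert--Schmidt kernel with
$x_0=-\infty$ only for data that vanish in a wedge. We have not characterised the data
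for which such a kernel exists.

(3) \emph{Higher flows:} For general data our extension in $t_4,t_5,\ldots$ is formal.
For half-strip data the initial value is recovered by successive limits, with $t_3$
taken last. We make no claim about the initial value problem for a higher flow at
$t_3=0$.

(4) \emph{Global regularity:} By Theorem~\ref{thm:complete}, an admissible solution
cannot persist beyond the first real zero of $\tau$. It would be of interest to find
noncommutative classes of data for which $\tau$ has no real zeros, and to decide
whether the solution then remains admissible for all time.

\section{Declarations}
This work is entirely analytical. It involves no data and no numerical experiments.

\end{document}
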